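# Recovering a transformed Gaussian field from its ranks at the parametric rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A standard model for non-Gaussian spatial data is $Y=g(X)$, where $X$ is a Gaussian field and $g$ is an unknown increasing function. When one realization is sampled densely on a bounded domain, the usual normal-score estimator of $g$ is inconsistent. Can $g$ be recovered without a parametric form and without smoothness? We show that it can, from the ranks alone, at the rate $n^{-1/2}$ and in every dimension. The result holds for every strictly increasing $g$, and it covers Matérn fields of smoothness $0<\nu<1$ and fractional Brownian fields. The estimator has no tuning parameter. Its error converges to a Brownian motion whose clock is half the integral of the reciprocal local time of $X$. This gives confidence bands, and no rank statistic is asymptotically more accurate.

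## 1. Introduction

Skewed or heavy-tailed spatial data are commonly described as an increasing function of a Gaussian field. The model is known as Gaussian anamorphosis [Chilès and Delfiner (2012)], as the trans-Gaussian field [De Oliveira, Kedem and Short (1997)] and as the warped Gaussian process [Snelson, Rasmussen and Ghahramani (2004)].

In practice the transformation is either taken from a parametric family or chosen to make the histogram of the data normal. The second method is justified when the domain grows. If instead one realization is sampled more and more densely on a fixed domain, the histogram has a random limit and the method fails. This raises a basic question: *can an arbitrary increasing transformation be recovered from one realization on a bounded domain, and how accurately?* The question matters for several reasons.

- Fixed-domain asymptotics is the usual framework for spatial interpolation [Stein (1999)], and trans-Gaussian prediction starts by undoing the transformation.
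- A parametric family for the transformation can only be checked against an estimator that is valid outside the family.
- Some measurements are meaningful only on an ordinal scale. It is then important to know how much of the latent field the ordering retains.

To state the problem precisely, suppose that we observe
$$Y_i=g(Z_i),\qquad Z_i=X_{t_i},\qquad 1\le i\le n, \tag{1.1}$$
where $t_1,\dots,t_n$ are the points of a regular grid in $[0,1]^d$. The field $X$ is Gaussian with known covariance, and $g$ is strictly increasing but otherwise arbitrary. The scale of $X$ is absorbed in $g$. The target is $g^{-1}$ up to an additive constant. That constant cannot be estimated consistently, because $X$ and $X+1$ have equivalent laws on the cube.

The results known to us require a parametric form, a growing domain or a smooth transformation; they are reviewed in Section 4. We know of no fixed-domain result for a transformation that is merely increasing, and of no nonparametric one for $d\ge2$.

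We answer the question for fields of any roughness $\nu\in(0,1)$, with no Markov assumption. The conditional mean of $Z$ given the ranks recovers $g^{-1}$ at the rate $n^{-1/2}$. This is also the best possible rate when $g$ is known to be linear. We obtain a functional central limit theorem, whose limit depends on the field only through its local time, and we show that the estimator is efficient among rank statistics.

Section 2 introduces the estimator through an example, and Section 3 states the results. Other approaches are reviewed in Section 4, and Section 5 discusses the limits of ours. The Appendix contains the proofs.

Throughout, $n=M^d$, $h=1/M$, and the grid is $\{0,h,\dots,1-h\}^d$. We write $\Sigma$ for the covariance matrix of $Z$ and put $Q=\Sigma^{-1}$. The order statistics are $Z_{(1)}<\dots<Z_{(n)}$. The vector of ranks, common to $Y$ and $Z$, is $R=(R_1,\dots,R_n)$.

## 2. The estimator

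### 2.1. A simple motivating example

Let $X$ be a Brownian motion on $[0,1]$. Then $R_i/n$ is close to $F(Z_i)$, where $F(x)$ is the time that the path spends below $x$. Since $F$ is random, normal scores estimate a random distortion of the path.

The ranks contain more information than this, because they come with time labels. Call $D_k=Z_{(k+1)}-Z_{(k)}$ the $k$th gap. The ranks reveal the set $K_i$ of gaps covered by the $i$th increment. Given the ranks, the gaps have a density proportional to
$$\exp\Big\{-\frac n2\sum_i\Big(\sum_{k\in K_i}D_k\Big)^2\Big\}.$$

Here is a heuristic reading of this formula. As a function of a single gap, the density is nearly exponential. Its rate $J_k$ is $n$ times the total length of the increments that cover the gap, and this is close to $nL(Z_{(k)})$, where $L=F'$ is the local time. Each gap therefore has a standard deviation of about $1/(nL)$. If the gaps were independent, their sum between two levels would have variance $n^{-1}\int dx/L(x)$. We shall see that their interaction halves this value.

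For a general field, $J_k$ is a sum of terms of both signs, and it is not even clear that it is positive. A large part of the proof consists in showing that $J_k\approx nL(Z_{(k)})$ still holds.

### 2.2. Definition of the estimator

Put $D_0=Z_{(1)}$. For $0\le k<n$, let $e_k\in\mathbb R^n$ be the indicator of $\{i:R_i>k\}$. Then $Z=\sum_kD_ke_k$. Given $R$, the vector $D=(D_0,\dots,D_{n-1})$ has density proportional to
$$\exp(-z^\top Az/2)\quad\text{on }\mathbb R\times(0,\infty)^{n-1},\qquad A_{kl}=e_k^\top Qe_l . \tag{2.1}$$
Define
$$m_k=E(D_k\mid R),\qquad \hat Z=E(Z\mid R)=\sum_km_ke_k .$$
Our estimator of $g^{-1}$ is the step function
$$\hat H_n(y)=\hat Z_{(k)}\qquad\text{for }Y_{(k)}\le y<Y_{(k+1)},$$
extended by constancy beyond the extreme observations. It involves no bandwidth or basis. The density (2.1) is log-concave, so its mean can be approximated in polynomial time [Lovász and Vempala (2007)].

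## 3. Main results

### 3.1. Model assumptions

**Assumption 1.** $X$ is a continuous, centered, stationary Gaussian field on $\mathbb R^d$, with covariance function $\int e^{\mathrm i\omega\cdot t}f(\omega)\,d\omega$. For some $\nu\in(0,1)$ and $0<c<C$:

1. $c(1+|\omega|)^{-2\nu-d}\le f(\omega)\le C(1+|\omega|)^{-2\nu-d}$ for all $\omega$;
2. $f(\omega+\xi)/f(\omega)\to1$ as $|\omega|\to\infty$, for every $\xi$.

**Assumption 2.** $g:\mathbb R\to\mathbb R$ is strictly increasing.

Assumption 1 holds for isotropic and geometrically anisotropic Matérn fields with $\nu<1$, including the exponential covariance. Its second part is the condition used by Stein (2011) in the study of the screening effect. Assumption 2 allows $g$ to be singular or discontinuous.

### 3.2. Asymptotic results

Let $\Lambda(I)=\mathrm{Leb}\{t\in[0,1]^d:X_t\in I\}$ be the occupation measure, and let $\Lambda_n$ be the empirical distribution of $Z_1,\dots,Z_n$. Their distribution functions are denoted by $F$ and $F_n$.

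**Proposition 1.** *Under Assumption 1, the following hold almost surely.*

1. *$\Lambda$ has a continuous density $L$.*
2. *For every $\alpha>0$, $\Lambda_n(I)=\Lambda(I)+o(|I|)$ uniformly over intervals $I$ of length $|I|\ge n^{-1+\alpha}$.*
3. *If $d\ge2$, then $L(x)>0$ for every $x$ strictly between the minimum and the maximum of $X$ on $[0,1]^d$.*

Part 1 is classical [Berman (1973), Pitt (1978)], and our proof of the other two parts gives it along the way.

Let $a<b$ be two levels, which may be fixed or may be functions of the realization of $X$ on the cube. Put $\Omega_{a,b}=\{\min_{[a,b]}L>0\}$. For $x\in[a,b]$ define
$$\mathcal E_n(x)=\sqrt n\,\{\hat H_n(g(x))-\hat H_n(g(a))-(x-a)\},\qquad V(x)=\frac12\int_a^x\frac{dy}{L(y)},$$
and extend both by constancy outside $[a,b]$.

**Theorem 1.** *Under Assumptions 1 and 2, on the event $\Omega_{a,b}$,*
$$\mathcal E_n\longrightarrow B\circ V\qquad\text{stably, in the uniform topology},$$
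*where $B$ is a standard Brownian motion independent of $X$.*

The law of $\mathcal E_n$ does not depend on $g$, so the convergence is uniform over all strictly increasing transformations. The limiting variance is unknown, but it is easy to estimate. Let
$$\hat V_n=\tfrac12\sum\{m_k^2:\ 1\le k<n,\ g(a)<Y_{(k)}\le g(b)\}.$$

**Corollary 1.** *Under the same assumptions, on $\Omega_{a,b}$ we have $n\hat V_n\to V(b)$ in probability, and*
$$\frac{\mathcal E_n(b)}{(n\hat V_n)^{1/2}}\to N(0,1),\qquad \frac{\sup_x|\mathcal E_n(x)|}{(n\hat V_n)^{1/2}}\to\sup_{0\le u\le1}|B_u|\qquad\text{stably}.$$

This gives confidence intervals and simultaneous bands for $g^{-1}(y)-g^{-1}(y_1)$ on an interval $[y_1,y_2]=[g(a),g(b)]$.

**Remark 1.** For $d\ge2$, Proposition 1 shows that $\Omega_{a,b}$ is simply the event that $[a,b]$ lies inside the open range of the field. The same is true for Brownian motion, by the Ray–Knight theorems. For other processes on the line, the theorem applies within each component of the open set $\{L>0\}$. This set contains $X_t$ for almost every $t$.

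**Remark 2.** Stable convergence is preserved under absolutely continuous changes of measure. Hence Theorem 1 and Corollary 1 hold, with the same estimator, whenever the true law of the field is absolutely continuous with respect to the working law. This allows a smooth unknown mean. For $d\le3$ it also allows a misspecified Matérn range [Zhang (2004)].

Fractional Brownian fields of index $\nu$ are covered in the same way. Such a field has the same increments as $X+X'$, where $X$ has spectral density proportional to $\min(1,|\omega|^{-2\nu-d})$ and $X'$ is independent with bounded spectrum. The paths of $X'$ are smooth, so on the cube they belong to the Cameron–Martin space of $X$. An additive random constant only shifts the levels $a$ and $b$.

### 3.3. Asymptotic efficiency

The model is invariant under increasing transformations of the data, and the ranks are a maximal invariant. The next theorem gives the best accuracy that an invariant procedure can reach.

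Fix $s\ne t$ in $[0,1]^d$, and let $t_{i_n}\to s$ and $t_{j_n}\to t$ be grid points. Put
$$T_n=Z_{j_n}-Z_{i_n},\qquad \hat T_n=\hat Z_{j_n}-\hat Z_{i_n},\qquad a=X_s\wedge X_t,\qquad b=X_s\vee X_t .$$

**Theorem 2.** *Under Assumptions 1 and 2, on $\Omega_{a,b}$, the conditional law of $\sqrt n(\hat T_n-T_n)$ given $R$ converges weakly in probability to $N(0,V(b))$. Consequently, for any rank statistics $\tilde T_n$ and any $r>0$, on $\Omega_{a,b}$,*
$$P\big(\sqrt n\,|\tilde T_n-T_n|\le r\mid R\big)\le\int_{|u|\le r/\sqrt{V(b)}}\frac{e^{-u^2/2}}{\sqrt{2\pi}}\,du+o_P(1),$$
*with equality for $\tilde T_n=\hat T_n$.*

**Remark 3.** The rate cannot be improved by any estimator, invariant or not. The data generated by $g(x)=x$ and by $g(x)=(1+n^{-1/2})x$ have contiguous laws, while the two values of $g^{-1}(y_2)-g^{-1}(y_1)$ differ by about $(y_2-y_1)n^{-1/2}$. In terms of rate, an arbitrary increasing transformation is therefore no harder to estimate than a scale factor.

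## 4. A review of other approaches

The closest earlier work uses local quadratic variations. If $X$ is a Brownian motion and $g$ is smooth, then $Y$ is a diffusion with coefficient $g'\circ g^{-1}$. Florens-Zmirou (1993) and Hoffmann (1999) estimate such a coefficient nonparametrically, and integrating the reciprocal of their estimators gives an estimator of $g^{-1}$. The local time enters their variances too. Quadratic variations have also been used for smooth deformations of Gaussian processes by Istas (1996), and for deformations of the planar domain by Anderes and Chatterjee (2009). These methods need a smoothing parameter and a differentiable map.

We comment on three other lines of work.

- **Parametric families.** De Oliveira, Kedem and Short (1997), Snelson, Rasmussen and Ghahramani (2004) and Xu and Genton (2017) fit finite-dimensional families of transformations. Corollary 1 provides a band against which such a fit can be checked.
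- **Growing domains.** Chen and Fan (2006) and Bu, Hadri and Kristensen (2021) estimate a nonparametric transformation of a Markov process observed over a long time span. Bachoc et al. (2020) estimate the covariance parameters of a transformed Gaussian field on a growing domain, without estimating the transformation. On a fixed domain, Bevilacqua and Araya (2026) study the optimality of kriging for such fields.
- **Rank likelihoods.** The idea of conditioning a latent Gaussian vector on its ranks is due to Pettitt (1982) and Hoff (2007). Its asymptotic theory has been developed for independent observations [Bickel and Ritov (1997), Hoff, Niu and Wellner (2014)]. Exponential gaps like those of Section 2.1 occur exactly for a random walk with Laplace steps; see Pitman and Tang (2022).

Our main technical tool, Lemma 4, refines the inequality of Brascamp and Lieb (1976). It combines Bochner's formula with one-dimensional inequalities, as in Helffer (1998) and Barthe and Cordero-Erausquin (2013). Related inequalities on the orthant are due to Klartag (2013) and Kolesnikov and Milman (2016), under convexity or monotonicity conditions that (2.1) need not satisfy. Lemma 4 only requires monotonicity on an event of high probability.

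## 5. Discussions on the scope of the results

We have assumed a regular grid, no measurement error, and a covariance that is known up to scale and up to absolutely continuous changes. In particular, $\nu$ is known. Estimating $\nu$ jointly with $g$ is a natural next problem.

The restriction $\nu<1$ is used in Proposition 1 and Lemma 1, and we do not know the optimal rate for differentiable fields. Theorem 1 also says nothing about levels that approach the extremes of the field, where $L$ vanishes. The second part of Assumption 1 is used only to identify the limit law, and the rate $n^{-1/2}$ holds without it.

All our results are asymptotic. We have not studied the finite-sample behavior of the estimator numerically.

## Appendix

The letters $c$ and $C$ denote positive constants that may change from line to line. In pathwise estimates they may depend on the realization, but not on $n$ or on the level $x$. A function on $\mathbb R^d$ is identified with its restriction to the grid, and with a diagonal matrix when it multiplies a vector.

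We write $\langle u,v\rangle_Q=u^\top Qv$ and $\hat v(\omega)=\sum_iv_ie^{\mathrm i\omega\cdot t_i}$. Then
$$v^\top\Sigma v=\int|\hat v|^2f,\qquad \|u\|_Q=\sup\{v^\top u:v^\top\Sigma v\le1\}.$$

Assumption 1 has three immediate consequences. First, $E(X_s-X_t)^2\le C|s-t|^{2\nu}$, so the paths are locally Hölder of every order below $\nu$. Second, Parseval's identity on $[-\pi/\delta,\pi/\delta]^d$ shows that on a lattice of mesh $\delta\le1$ the covariance matrix is at least $c\delta^{2\nu}$ times the identity. In particular,
$$\|u\|_Q\le Ch^{-\nu}|u|. \tag{A.1}$$
Third, the Cauchy–Schwarz inequality in the frequency domain gives
$$\|U\|_Q\le C\|U\|_{H^{\nu+d/2}(\mathbb R^d)}. \tag{A.2}$$

### A.1. Proof of Proposition 1

Fix a small $\epsilon>0$ and put $r=h^{\nu-\epsilon}$. Split the grid into $p^d$ subgrids of mesh $ph$, where $p=\lceil h^{-3\epsilon/\nu}\rceil$. On each subgrid we can write $Z_i=Z_i'+\sigma N_i$. Here $\sigma=ch^{\nu-3\epsilon}$, and the $N_i$ are independent standard normal variables, independent of $Z'$.

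Given $Z'$, the points of the subgrid are independent. Their total intensity $\lambda$ is a sum of normal densities centered at the $Z_i'$. If $|x-y|\le4r$, then
$$\lambda(y)=(1+O(h^\epsilon))\lambda(x)+O(1).$$
Indeed, a term with $|x-Z_i'|\le\sigma h^{-\epsilon}$ changes by a factor $1+O(h^{-\epsilon}r/\sigma)$, and the other terms are superpolynomially small at both points.

Apply Bernstein's inequality to the $O(n^2)$ intervals whose endpoints cut off integer amounts of $\lambda$-mass. Any other interval is sandwiched between two of these. Thus, outside an event of probability $Cn^2\exp(-ch^{-\epsilon})$, every interval $I$ contains $(1+O(h^\epsilon))\int_I\lambda+O(h^{-2\epsilon})$ points of the subgrid.

Now sum over the subgrids and use the Borel–Cantelli lemma. Put $\beta=(2+3d/\nu)\epsilon$. Almost surely, for large $n$ and for all intervals $I,I'$ contained in a common interval of length $4r$,
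$$\frac{\Lambda_n(I)}{|I|}=(1+O(h^{\epsilon/2}))\frac{\Lambda_n(I')}{|I'|}+O\Big(\frac{h^{d-\beta}}{|I|\wedge|I'|}\Big). \tag{A.3}$$

For large $n$, the oscillation of $X$ on each grid cell is at most $h^{\epsilon/2}r$. So $\Lambda(I)$ lies between the $\Lambda_n$-masses of $I$ shrunk and enlarged by that amount. Therefore, within a common interval of length $3r$, we may replace $\Lambda_n$ by $\Lambda$ on either side of (A.3), provided the interval on that side has length at least $r/4$.

Let $L_\varrho(x)=\Lambda([x-\varrho,x+\varrho])/(2\varrho)$. For small $\varrho$, choose $n$ with $2\varrho\le r\le4\varrho$. We obtain, uniformly in $x$,
$$L_{\varrho/2}(x)=(1+O(\varrho^{\epsilon/2}))L_\varrho(x)+O(\varrho^\gamma),\qquad \gamma=\frac{d-\beta}{\nu-\epsilon}-1 .$$
As $\epsilon\to0$, $\gamma$ tends to $d/\nu-1>0$. By iteration, the functions $L_{2^{-j}\varrho}$ are uniformly bounded and converge uniformly. Boundedness implies that $\Lambda$ has no atoms, so these functions are continuous. Their limit $L$ is a continuous density of $\Lambda$, which proves part 1. The iteration also gives
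$$L(x)=(1+O(\varrho^{\epsilon/2}))L_\varrho(x)+O(\varrho^\gamma). \tag{A.4}$$

For part 2, choose $\epsilon$ so small that $\beta<d\alpha$. If $|I|\le r$, compare $I$ with an interval $I'\supset I$ of length $r$. Then (A.3) and the uniform continuity of $L$ give the claim. A longer interval is cut into pieces with lengths in $[r/2,r]$.

For part 3, let $x$ lie in the open range. There are two balls of equal radius in the cube, with $X<x$ on one and $X>x$ on the other. Every segment that joins corresponding points of the two balls meets $\{X=x\}$. For any $\nu'<\nu$, such a segment therefore contains a piece of length $c\varrho^{1/\nu'}$ on which $|X-x|\le\varrho$. By Fubini's theorem, $L_\varrho(x)\ge c_x\varrho^{1/\nu'-1}$ for some $c_x>0$ and all small $\varrho$. If $d\ge2$, we can choose $\epsilon$ and $\nu'$ so that $\gamma>1/\nu'-1$. Then (A.4) gives $L(x)>0$. ∎

### A.2. Proofs of Theorem 1 and Corollary 1

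Fix $\alpha$ with $0<3\alpha<1-\nu/d$, and put $\eta=n^{-1+\alpha}$. Define
$$J_k=(AD)_k=\langle e_k,Z\rangle_Q,\qquad \bar J_k=E(J_k\mid R).$$

Fix $\delta>0$ and a continuous function $\tau:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\delta]$ and $1$ on $[2\delta,\infty)$. Put
$$G=\{k\ge1:\bar J_k\ge\delta n/2\},\qquad \tau_k=\tau(\bar J_k/n).$$
Both depend on the ranks only. Let $S_n$ be the piecewise linear process on $[0,1]$ with
$$S_n(k/n)=\sqrt n\sum_{1\le l<k}\tau_l\,(m_l-D_l).$$
Given $X$, let $S$ be a continuous centered Gaussian process with independent increments and
$$\operatorname{Var}\{S(u)\mid X\}=\frac12\int_{\{F\le u\}}\frac{\tau(L(x))^2}{L(x)}\,dx .$$

**Proposition 2.**

1. *$\bar J_k/n=L(x)+o_P(1)$, uniformly over $1\le k<n$ and $x\in[Z_{(k)},Z_{(k+1)})$. Also $m_k\bar J_k=1+o_P(1)$, uniformly over $k\in G$.*
2. *$S_n\to S$ stably in $C[0,1]$. Moreover, the conditional law of $S_n$ given $R$ converges weakly in probability to the conditional law of $S$ given $X$.*

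We first deduce Theorem 1 and Corollary 1. It is enough to work on the event $\{\min_{[a,b]}L>3\delta\}$, since these events increase to $\Omega_{a,b}$ as $\delta\downarrow0$.

By Proposition 1, for large $n$ we have $0\le x-Z_{(nF_n(x))}\le\eta=o(n^{-1/2})$ on $[a,b]$. By Proposition 2(1), with probability tending to one, $\tau_k=1$ for $nF_n(a)\le k\le nF_n(b)$. Since $\hat H_n(g(x))=\hat Z_{(nF_n(x))}$, it follows that
$$\mathcal E_n(x)=S_n(F_n(x))-S_n(F_n(a))+o_P(1)$$
uniformly on $[a,b]$. As $F_n\to F$ uniformly, Proposition 2(2) gives Theorem 1. By Proposition 2(1),
$$n\hat V_n=\frac12\int_a^bL^{-2}\,d\Lambda_n+o_P(1)\to V(b).$$
Corollary 1 now follows by Brownian scaling.

The proof of Proposition 2 needs five lemmas. The first three concern the matrix $Q$, and the last two concern the conditional law (2.1).

A *test function* is a smooth real function supported in $[-1,2]^d$. Fix a test function $\theta$ with $0\le\theta\le1$ and $\theta=1$ on $[0,1]^d$. Fix also a smooth symmetric probability density $\kappa$ supported in the unit ball, and put $\kappa_h=h^{-d}\kappa(\cdot/h)$. We write $\Delta_vU(t)=U(t+v)-U(t)$.

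**Lemma 1.**

1. *For every bounded measurable $U$ with compact support,*
$$\|U\|_Q^2\le Ch^{-2\nu}\sum_i\int\kappa_h(v)|\Delta_vU(t_i)|^2dv+C\|U\|_2^2+C\int_{|v|\ge h}\frac{\|\Delta_vU\|_2^2}{|v|^{2\nu+2d}}\,dv .$$
2. *Let $\chi$ be a test function. Almost surely, for large $n$,*
$$\|\chi\,\Psi(X-x)\|_Q^2\le n^{2-2\alpha}$$
*for all $x$ and all nondecreasing $\Psi:\mathbb R\to[0,1]$ that are constant on $(-\infty,-\eta]$ and on $[\eta,\infty)$.*

*Proof.* (1) Apply (A.1) to $U-U*\kappa_h$ and (A.2) to $U*\kappa_h$. The Sobolev norm is bounded by Plancherel's identity and the inequalities
$$|\hat\kappa(h\omega)|^2|\omega|^{2\nu+d}\le C\min(|\omega|,h^{-1})^{2\nu+d}\le C\int_{|v|\ge h}\frac{|e^{\mathrm i\omega\cdot v}-1|^2}{|v|^{2\nu+2d}}\,dv .$$
For the second inequality, restrict the integral to the shell $\varrho\le|v|\le2\varrho$, where $\varrho=\max(h,1/|\omega|)$.

(2) Choose $\nu'<\nu$ with $2\nu-\nu'<d(1-2\alpha)$, and note that $\eta\le h^{\nu'}$. Let $U=\chi\Psi(X-x)$ and $|v|\le1$. Then $\Delta_vU(t)=O(|v|)$, unless $t\in[-1,2]^d$ and $|X_t-x|\le C(|v|\vee h)^{\nu'}$.

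Apply Proposition 1 to each of the unit cubes that make up $[-1,2]^d$. It gives $\|\Delta_vU\|_2^2\le C|v|^{\nu'}$ for $h\le|v|\le1$. It also shows that the sum over $i$ in part 1 is at most $Cnh^{\nu'}$. Hence $\|U\|_Q^2\le Cnh^{\nu'-2\nu}=o(n^{2-2\alpha})$. ∎

From now on, $\Psi(y)=\Psi_0(y/\eta)$, where $\Psi_0$ is a fixed smooth distribution function whose density is supported in $[-1,1]$. For a test function $\chi$ put
$$J^\chi(x)=\sum_i\chi(t_i)(QZ)_i\,1\{Z_i>x\}.$$
Thus $J^\theta(x)=J_k$ for $Z_{(k)}\le x<Z_{(k+1)}$.

**Lemma 2.** *For every test function $\chi$,*
$$\sup_x\Big|J^\chi(x)-\sum_i\chi(t_i)\Psi'(Z_i-x)\Big|=o_P(n).$$
*In particular, $\sup_x|J^\theta(x)/n-L(x)|=o_P(1)$.*

*Proof.* Fix $x$, and put $u_i(z)=\chi(t_i)\Psi(z_i-x)$ and $u_i'(z)=\chi(t_i)\Psi'(z_i-x)$. Let $\lambda=\pm n^{-1}\log^2n$. For large $n$ we have $|\lambda u_i'|\le1/2$, so $z\mapsto z+\lambda u(z)$ is a diffeomorphism of $\mathbb R^n$. Changing variables in the Gaussian integral gives
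$$E\exp\Big\{-\lambda\langle u,Z\rangle_Q-\frac{\lambda^2}2\|u\|_Q^2+\sum_i\log(1+\lambda u_i')\Big\}=1,$$
where $u$ and $u'$ are evaluated at $Z$.

By Markov's inequality, with probability tending to one, the exponent is at most $3\log n$ for both signs of $\lambda$ and for all $x\in n^{-1}\mathbb Z\cap[-n,n]$. On that event,
$$\Big|\langle u,Z\rangle_Q-\sum_iu_i'\Big|\le|\lambda|\Big(\|u\|_Q^2+\sum_i(u_i')^2\Big)+\frac{3\log n}{|\lambda|}.$$
By Proposition 1, any interval of length $4\eta$ contains $O(n\eta)$ of the $Z_i$. Hence $\sum_i(u_i')^2=O(n^{2-\alpha})$. Together with Lemma 1(2), this shows that the right-hand side is $o(n)$.

Now let $|x'-x|\le1/n$. The difference $J^\chi(x')-\langle u,Z\rangle_Q$ has $O(n^\alpha)$ nonzero terms. Each is at most $C\max_i|(QZ)_i|=O_P(h^{-\nu}\log n)$, because $\operatorname{Var}(QZ)_i=Q_{ii}\le Ch^{-2\nu}$. The difference is therefore $o_P(n)$. Replacing $x$ by $x'$ changes $\sum_iu_i'$ by $O(1/\eta)=o(n)$.

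For $|x|>n$, with probability tending to one, $J^\chi(x)$ equals $0$ or $\langle\chi,Z\rangle_Q$. The latter is $O_P(1)$ by (A.2). This proves the first claim. The second follows from Proposition 1(2), after approximating $\Psi'$ by a step function with steps of length $n^{-1+\alpha/2}$. ∎

The next lemma says that multiplication by a smooth function is nearly self-adjoint for $\langle\cdot,\cdot\rangle_Q$. It takes the place of the Markov property.

**Lemma 3.** *For every test function $\chi$, $E\|\Sigma\chi QZ-\chi Z\|_Q=o(\sqrt n)$.*

*Proof.* Write $\chi(t)=\int\tilde\chi(\xi)e^{\mathrm i\xi\cdot t}d\xi$, and put $y=QZ$. For any vector $v$,
$$v^\top(\Sigma\chi-\chi\Sigma)y=\iint\tilde\chi(\xi)\,\hat y(\omega+\xi)\,\overline{\hat v(\omega)}\,\{f(\omega)-f(\omega+\xi)\}\,d\omega\,d\xi .$$
Let
$$\rho(\omega,\xi)=\frac{|f(\omega)-f(\omega+\xi)|}{\{f(\omega)f(\omega+\xi)\}^{1/2}},\qquad b_n(\omega)=f(\omega)\,E|\hat y(\omega)|^2 .$$
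Take the supremum over $v^\top\Sigma v\le1$. The Cauchy–Schwarz inequality gives
$$E\|\Sigma\chi QZ-\chi Z\|_Q\le\int|\tilde\chi(\xi)|\Big(\int b_n(\omega+\xi)\rho(\omega,\xi)^2d\omega\Big)^{1/2}d\xi .$$

We have $\int b_n=E(y^\top\Sigma y)=n$. Also
$$b_n(\omega)=f(\omega)\big\{\|\theta\cos(\omega\,\cdot)\|_Q^2+\|\theta\sin(\omega\,\cdot)\|_Q^2\big\}\le C$$
by (A.2). By Assumption 1, $\rho(\omega,\xi)\le C(1+|\xi|)^{\nu+d/2}$, and $\rho(\omega,\xi)\to0$ as $|\omega|\to\infty$. The inner integral is therefore $o(n)$ for each $\xi$, and it is at most $Cn(1+|\xi|)^{2\nu+d}$. Since $\tilde\chi$ decays rapidly, dominated convergence completes the proof. ∎

In the next lemma, $A$ is any positive definite matrix and $G$ is any subset of $\{1,\dots,n-1\}$. We write $I_G$ for the diagonal projection onto the coordinates in $G$.

**Lemma 4.** *Let $\mu$ be the probability measure (2.1), and let $j>0$. Let $\mathcal B$ be the set of $z$ such that $\sum_{l\ne k}A_{kl}z_l<j$ for some $k\in G$. Then, for every polynomial $P$,*
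$$\operatorname{Var}_\mu P\le\int\nabla P^\top\big(A+\tfrac{j^2}4I_G\big)^{-1}\nabla P\,d\mu+\int_{\mathcal B}\nabla P^\top A^{-1}\nabla P\,d\mu .$$

*Proof.* Let $\mu_\epsilon$ be the probability measure on $\mathbb R^n$ with density proportional to $e^{-\mathcal V}$, where
$$\mathcal V(z)=\tfrac12z^\top Az+\sum_{k\ge1}e^{-z_k/\epsilon}.$$
Let $\mathcal L=\Delta-\nabla\mathcal V\cdot\nabla$. For $u\in C_c^\infty(\mathbb R^n)$, Bochner's formula gives
$$\int(\mathcal Lu)^2d\mu_\epsilon\ge\int\Big\{\nabla u^\top A\nabla u+\sum_{k\in G}\big[(\partial_k^2u)^2+\epsilon^{-2}e^{-z_k/\epsilon}(\partial_ku)^2\big]\Big\}d\mu_\epsilon .$$

Fix $k\in G$, and fix the other coordinates so that $\sum_{l\ne k}A_{kl}z_l\ge j$. Put $\varphi=\partial_ku$. Expanding $\int(\partial_k\varphi-j\varphi/2)^2e^{-\mathcal V}dz_k\ge0$ and integrating by parts, we get
$$\int(\partial_k\varphi)^2e^{-\mathcal V}dz_k\ge\int\Big(\frac j2\,\partial_k\mathcal V-\frac{j^2}4\Big)\varphi^2e^{-\mathcal V}dz_k .$$
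Here $\partial_k\mathcal V\ge j+A_{kk}z_k-\epsilon^{-1}e^{-z_k/\epsilon}$. For small $\epsilon$,
$$\Big(\epsilon^{-2}-\frac j{2\epsilon}\Big)e^{-z_k/\epsilon}+\frac j2A_{kk}z_k\ge0\qquad\text{for all }z_k\in\mathbb R .$$
So on this line the $k$th bracket integrates to at least $\frac{j^2}4\int\varphi^2e^{-\mathcal V}dz_k$. On every other line it is nonnegative. Hence
$$\int(\mathcal Lu)^2d\mu_\epsilon\ge\int\nabla u^\top\big(A+\tfrac{j^2}4\,1_{\mathcal B^c}\,I_G\big)\nabla u\,d\mu_\epsilon .$$

The functions $\mathcal Lu$ are dense in the mean-zero subspace of $L^2(\mu_\epsilon)$ [Cordero-Erausquin, Fradelizi and Maurey (2004)]. Therefore
$$\operatorname{Var}_{\mu_\epsilon}P=\sup_u\int\{2\nabla P\cdot\nabla u-(\mathcal Lu)^2\}\,d\mu_\epsilon .$$
Insert the previous bound and maximize pointwise over $\nabla u$. This proves the inequality for $\mu_\epsilon$. Letting $\epsilon\to0$, dominated convergence gives it for $\mu$. ∎

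We use two standard facts about the log-concave law (2.1).

- **(F1)** [Brascamp and Lieb (1976)]. A linear form $v^\top D$ has variance at most $v^\top A^{-1}v$. The same holds under every exponential tilt, so the centered form is sub-Gaussian with that variance parameter. For $J_k$ the parameter is $A_{kk}$.
- **(F2)** [Borell (1974)]. If $N$ is a seminorm of an affine function of $D$, then $P(N>u\,EN)\le Ce^{-cu}$ with universal constants. Thus $EN^4\le C(EN^2)^2$ and $EN^2\le C(EN)^2$. By the Paley–Zygmund inequality, $P(N^2\ge EN^2/2)\ge c$.

Let $\Omega_n=\{\max_{k\ge1}A_{kk}\le n^{2-2\alpha}\}$. This event depends only on the ranks. Since $e_k=\theta\,1\{X>Z_{(k)}\}$ on the grid, Lemma 1(2) gives $P(\Omega_n)\to1$. Define
$$\|r\|_*^2=r^\top(A+n^2I_G)^{-1}r .$$
If $r$ is supported in $G$, then $\|r\|_*\le|r|/n$.

**Lemma 5.** *We have $\max_{k\ge1}|J_k-\bar J_k|=o_P(n)$. Moreover, on $\Omega_n$ and for large $n$, with constants depending only on $\delta$ and the model:*

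1. *$m_k\bar J_k=1+O(n^{-\alpha})$ for $k\in G$;*
2. *$\operatorname{Var}(P(D)\mid R)\le C\,E(\|\nabla P(D)\|_*^2\mid R)$ for every polynomial $P$ of degree at most two whose coefficients depend only on $R$.*

*Proof.* The first claim follows from (F1) and a union bound.

Integration by parts in (2.1) gives $E(D_kJ_k\mid R)=1$ for $k\ge1$. By (F1) and (F2),
$$|\operatorname{Cov}(D_k,J_k\mid R)|\le Cm_kA_{kk}^{1/2}\le Cm_kn^{1-\alpha}.$$
For $k\in G$ this is $O(n^{-\alpha})\,m_k\bar J_k$, which proves part 1. In particular, $m_k\le C/n$ on $G$.

For part 2, apply Lemma 4 with $j=\delta n/4$. On $\mathcal B$, some $k\in G$ satisfies $J_k<\bar J_k-\delta n/8$ or $A_{kk}D_k>\delta n/8$. By (F1) and (F2), $\mu(\mathcal B)\le Cn\exp(-cn^{2\alpha})$.

Each diagonal entry of $A^{-1}$ is the variance of a value of $X$ or of a difference of two values. Hence $\|A^{-1}\|\le Cn$, and $r^\top A^{-1}r\le Cn^3\|r\|_*^2$ for all $r$. The integral over $\mathcal B$ in Lemma 4 is therefore at most
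$$Cn^3\mu(\mathcal B)^{1/2}\{E(\|\nabla P\|_*^4\mid R)\}^{1/2}.$$
By (F2), this is $o(1)\,E(\|\nabla P\|_*^2\mid R)$. ∎

*Proof of Proposition 2.* Part 1 follows from Lemmas 2 and 5. We prove part 2 in four steps.

**Step 1: tightness.** On $\Omega_n$, Lemma 5 gives
$$\operatorname{Var}\Big(\sum_{k\in G}v_kD_k\Bigm|R\Big)\le\frac C{n^2}\sum_{k\in G}v_k^2 \tag{A.5}$$
for all weights $v_k$ that depend only on $R$. By (F2),
$$E(|S_n(u)-S_n(u')|^4\mid R)\le C|u-u'|^2\qquad\text{on }\Omega_n .$$
So $S_n$ is tight, both conditionally and unconditionally, and it remains to identify the finite-dimensional limits.

By (A.5), step functions may be approximated in $L^2[0,1]$ by continuous ones. It therefore suffices to treat
$$\xi_n=\sqrt n\sum_{k\in G}q_k\tau_k(D_k-m_k),\qquad q_k=q(k/n),$$
for a fixed continuous function $q$.

**Step 2: a polynomial close to $\xi_n$.** Put $w_k=q_k\tau_k\,n/\bar J_k$ for $k\in G$, and $w_k=0$ otherwise. These weights are bounded and depend only on $R$. Define
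$$W_n=\sum_kw_k(D_kJ_k-1).$$
We claim that
$$E\{(W_n-2\sqrt n\,\xi_n)^2\mid R\}=o_P(n). \tag{A.6}$$

Let $\psi_n$ be the continuous piecewise linear function that vanishes below $Z_{(1)}$, has slope $w_k$ on the $k$th gap, and is constant above $Z_{(n)}$. Then $\psi_n(Z)=\sum_kw_kD_ke_k$. By part 1 and the continuity of $L$,
$$\sup_x|\psi_n'(x)-\phi(x)|=o_P(1),\qquad \phi(x)=q(F(x))\,\frac{\tau(L(x))}{L(x)},$$
where $\phi=0$ on $\{L\le\delta\}$. The function $\phi$ is continuous.

Differentiating with respect to $D_l$ gives
$$\partial_l(W_n-2\sqrt n\,\xi_n)=r_l+2w_l(J_l-\bar J_l),\qquad r_l=\langle e_l,\psi_n(Z)\rangle_Q-w_lJ_l .$$
By Lemma 5, the vector with entries $w_l(J_l-\bar J_l)$ has $\|\cdot\|_*$-norm $o_P(\sqrt n)$. We show in Step 3 that
$$\|r\|_*=o_P(\sqrt n). \tag{A.7}$$

Granting this, $N=\|\nabla(W_n-2\sqrt n\,\xi_n)\|_*$ is $o_P(\sqrt n)$. Given $R$, it is a norm of an affine function of $D$. So (F2) yields, for every $u>0$,
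$$c\,P\{E(N^2\mid R)\ge un\}\le P(N^2\ge un/2)\to0 .$$
Both $W_n$ and $\xi_n$ have conditional mean zero. Hence (A.6) follows from Lemma 5(2).

**Step 3: proof of (A.7).** Fix a small $\varrho>0$. Write $\theta=\sum_p\theta_p$ as a finite sum of nonnegative test functions, where $\theta_p$ is supported in a ball of diameter $\varrho$ with center $s_p$. Put
$$\chi=\sum_p\phi(X_{s_p})\,\theta_p .$$
Lemmas 2 and 3 are linear in the test function, so they hold in probability for this random $\chi$. Let $\epsilon$ be the largest value of $|\phi(X_t)-\phi(X_{t'})|$ over $t,t'\in[-3,4]^d$ with $|t-t'|\le\varrho$. Then $|\chi-\theta\phi(X)|\le\epsilon$, and $\epsilon\to0$ almost surely as $\varrho\to0$.

Consider $U=\theta\psi_n(X)-\chi X$. For $|v|\le\varrho$,
$$|\Delta_vU(t)|\le(2\epsilon+o_P(1))\,|\Delta_vX_t|+O_P(1)\,|v| ,$$
uniformly in $t\in[-2,3]^d$, and $\Delta_vU$ vanishes for other $t$. Insert this in Lemma 1(1). The terms in $|v|$ contribute $o_P(n)$ because $\nu<1$, and the range $|v|>\varrho$ contributes $O_P(1)$. The terms in $\Delta_vX$ contribute at most $C(\epsilon+o_P(1))^2\,\Xi_n$, where
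$$\Xi_n=h^{-2\nu}\sum_i\int\kappa_h(v)|\Delta_vX_{t_i}|^2dv+\int_{h\le|v|\le1}\int_{[-2,3]^d}\frac{|\Delta_vX_t|^2}{|v|^{2\nu+2d}}\,dt\,dv .$$
This variable does not depend on $\varrho$, and $E\Xi_n\le Cn$. Combining the bound with Lemma 3, we obtain
$$\|\psi_n(Z)-\Sigma\chi QZ\|_Q\le C\epsilon\,\Xi_n^{1/2}+o_P(\sqrt n). \tag{A.8}$$

Now $\|r\|_*$ is the supremum of $r^\top z$ over $z^\top(A+n^2I_G)z\le1$. For such $z$, the vector $\zeta=\sum_lz_le_l$ satisfies
$$\|\zeta\|_Q\le1,\qquad \max_i|\zeta_i|\le C,\qquad \sum_{l\in G}|z_l|\le n^{-1/2}.$$
All the estimates below are uniform in $z$. Put $J_l^\chi=J^\chi(Z_{(l)})$ for $l\ge1$ and $J_0^\chi=\langle\chi,Z\rangle_Q$. Then $\langle\Sigma\chi QZ,\zeta\rangle_Q=\sum_lz_lJ_l^\chi$. Up to the error in (A.8), $r^\top z$ therefore equals
$$\sum_{l\in G}z_l(J_l^\chi-w_lJ_l)+\sum_{l\notin G}z_lJ_l^\chi . \tag{A.9}$$

For the first sum, apply Lemma 2 to $\chi$ and to $\theta$. The kernel $\Psi'$ is nonnegative. Whenever $\Psi'(Z_i-Z_{(l)})\ne0$, we have $|\chi(t_i)-w_l|\le\epsilon+o_P(1)$. Hence
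$$|J_l^\chi-w_lJ_l|\le(\epsilon\max L+o_P(1))\,n,$$
and the first sum is at most $(\epsilon\max L+o_P(1))\sqrt n$ in absolute value.

For the second sum, consider an index $p$ with $\phi(X_{s_p})\ne0$, so that $L(X_{s_p})>\delta$. Let $I_p$ be the range of $X$ on the $p$th ball. Outside an event whose probability tends to zero with $\varrho$, we have $L\ge3\delta/4$ on all these intervals $I_p$. By part 1, with probability tending to one, every $l\ge1$ with $Z_{(l)}\in I_p$ then belongs to $G$. The other indices are of two kinds.

- If $Z_{(l)}$ lies above $I_p$, then $J_l^{\theta_p}=0$.
- If $l=0$ or $Z_{(l)}$ lies below $I_p$, then $J_l^{\theta_p}=\langle\theta_p,Z\rangle_Q=O_P(1)$.

The indices of the second kind form an initial segment, so the sum of their $z_l$ is a coordinate of $\zeta$ and is bounded. Removing the indices in $G$ changes that sum by at most $n^{-1/2}$. Thus the second sum in (A.9) is $O_P(1)$.

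Altogether,
$$\|r\|_*/\sqrt n\le C\epsilon\{(\Xi_n/n)^{1/2}+\max L\}+o_P(1),$$
outside an event whose probability tends to zero with $\varrho$. Letting $n\to\infty$ and then $\varrho\to0$ proves (A.7).

**Step 4: the limit law.** We use the integration by parts argument of Stein (1972). For a bounded smooth function $\Gamma$ of $D$ with bounded gradient,
$$E(W_n\Gamma\mid R)=E\Big(\sum_kw_kD_k\,\partial_k\Gamma\Bigm|R\Big). \tag{A.10}$$

Let $\Phi$ be a bounded smooth function on $\mathbb R^p$ with bounded gradient. Let $\Phi_n$ be its value at the observations $Z_i$ nearest to $p$ fixed sites of the cube. Take $\Gamma=\Phi_ne^{\mathrm i\lambda\xi_n}$ in (A.10).

The derivatives of $\Phi_n$ contribute at most $C\sum_{k\in G}m_k\le C$. The derivatives of $\xi_n$ produce the factor $\mathrm i\lambda\sqrt n\sum_kw_kq_k\tau_kD_k$. By (A.5), the sum in this factor has conditional variance $O(1/n)$. Its conditional mean is $2v_n$, where, by part 1,
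$$v_n=\frac12\sum_kw_kq_k\tau_km_k\ \longrightarrow\ v=\frac12\int q(F(x))^2\,\frac{\tau(L(x))^2}{L(x)}\,dx$$
in probability.

Put $\varphi_n(\lambda)=E(\Phi_ne^{\mathrm i\lambda\xi_n}\mid R)$. Then (A.6) and (A.10) give
$$\varphi_n'(\lambda)=-\lambda v_n\varphi_n(\lambda)+o_P(1),$$
uniformly for bounded $\lambda$. Solving this equation,
$$E(\Phi_ne^{\mathrm i\lambda\xi_n}\mid R)=e^{-\lambda^2v_n/2}\,E(\Phi_n\mid R)+o_P(1).$$

The choice $\Phi=1$ gives the convergence of the conditional laws. For general $\Phi$, take expectations and recall that $v_n$ depends only on $R$. This yields
$$E(\Phi_ne^{\mathrm i\lambda\xi_n})\to E(\Phi_\infty e^{-\lambda^2v/2}),$$
where $\Phi_\infty$ is $\Phi$ evaluated at the values of $X$ at the fixed sites. Such variables are dense in $L^1$ of the $\sigma$-field generated by $X$ on the cube, so the convergence is stable. Finally, $v$ is the conditional variance of $\int q\,dS$, which identifies the limit. ∎

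### A.3. Proof of Theorem 2

As before, work on the event $\{\min_{[a,b]}L>3\delta\}$. By Proposition 2(1), with probability tending to one, $\tau_k=1$ for all $k$ between $R_{i_n}$ and $R_{j_n}$. This property depends only on the ranks. When it holds,
$$\sqrt n(\hat T_n-T_n)=S_n(R_{j_n}/n)-S_n(R_{i_n}/n).$$
The two arguments also depend only on the ranks, and they converge to $F(X_t)$ and $F(X_s)$. The first claim therefore follows from Proposition 2(2).

The limit law is continuous, so the conditional distribution functions converge uniformly, in probability. Given $R$, the variable $\sqrt n(\tilde T_n-T_n)$ is a translate of $\sqrt n(\hat T_n-T_n)$. Among intervals of length $2r$, the centered one has the largest probability under a centered normal law. This proves the second claim. ∎
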